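\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Good doubly-even self-dual codes and $2$-groups of bounded rank.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a semiregular $2$-group of degree $n$ and rank $r$ that fixes a doubly-even self-dual binary code. If $G$ is intransitive, then it fixes such a code of minimum distance at least $\delta(r)n$. As the number of orbits grows, one reaches the Gilbert--Varshamov bound, uniformly in the order of $G$. For transitive groups a new obstruction appears: the finite quotients of a just infinite $2$-adic analytic pro-$2$ group have asymptotically good doubly-even self-dual group codes if and only if that group contains an involution.
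\end{abstract}

\section{Introduction.}

Doubly-even self-dual binary codes, or Type II codes, attain the Gilbert--Varshamov bound $\delta_{\rm GV}=0.110\ldots$ for the relative minimum distance \cite{MST}. It is natural to ask how much of this survives when a large group of automorphisms is prescribed. Extending work of Sloane and Thompson \cite{ST}, G\"unther and Nebe \cite{GN} determined the groups $G\le\Sym_n$ that fix some Type II code. For a $2$-group their conditions are $8\mid n$ and $G\le\Alt_n$. This criterion gives no information on the minimum distance.

Asymptotically good codes with a regular group were found by Bazzi and Mitter \cite{BM}, and Type II examples by Mart\'inez-P\'erez and Willems \cite{MW}; see \cite{BW,FL} for other fields. These group codes rely on a large cyclic subgroup of order prime to the characteristic, whose group ring is a product of fields. For a $2$-group $G$ the ring $\F_2G$ is local and no such decomposition exists. The classical examples are poor: ideals of fixed positive rate have bounded distance if $G$ is cyclic \cite{Berman,CMSS}, and the self-dual Reed--Muller codes have distance $\sqrt{2n}$.

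This paper treats semiregular $2$-groups of bounded rank, where \emph{rank at most $r$} means that every subgroup is generated by $r$ elements. Theorem \ref{main1} shows that for intransitive groups the conditions of \cite{GN} already guarantee linear distance, and nearly the Gilbert--Varshamov distance once the number of orbits is large in terms of $r$ alone. Theorem \ref{main2} decides the transitive case for the quotients of every just infinite pro-$2$ group of finite rank: good Type II ideals exist precisely if the group has torsion. Without self-duality this criterion holds for every prime. For instance, the congruence subgroups of level $2$ in $\SL_3(\Z/2^m\Z)$ have Type II ideals of linear distance, whereas all self-dual ideals for the subgroups of level $4$ have bounded distance. The proofs are probabilistic, and they do not apply to groups of unbounded rank.

Section \ref{codes} reduces the problem to codes that contain their dual. Section \ref{count} provides the substitute for semisimplicity: a word that generates a small module is determined by few of its coordinates, once a small amount of combinatorial data is fixed. Sections \ref{several} and \ref{one} construct random invariant codes that are unlikely to contain any given word. Section \ref{free} derives the obstruction from the absence of zero divisors in Iwasawa algebras.

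\section{Codes.}\label{codes}

Let $G$ be a finite $p$-group and $A:=\F_pG$. If $G\le \Sym_n$ is semiregular with $\ell$ orbits, then $n=\ell|G|$ and we identify $\F_p^n$ with the right $A$-module $A^\ell$. The $G$-invariant codes are its submodules. For $\ell=1$ they are the right ideals of $A$, called \emph{group codes}. We write $\wt$ for the Hamming weight, $\dist$ for the minimum distance and $h$ for the binary entropy function, so that $h(\delta_{\rm GV})=1/2$. A sequence of codes of growing length is \emph{good} if dimension and minimum distance are both at least a positive constant times the length.

An element of $A$ is also viewed as a function on $G$, and hence as a linear form on $A$. The map $g\mapsto g^{-1}$ extends to an anti-automorphism $*$ of $A$. For $a,f\in A^\ell$ put $\langle a,f\rangle:=\sum_i a_i^*f_i$. The coefficient of $g$ in $\langle a,f\rangle$ is the standard scalar product of $ag$ and $f$. So $f\in(aA)^\perp$ if and only if $\langle a,f\rangle=0$.

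\begin{definition}
The \emph{complexity} of $f\in A^\ell$ is $\rho(f):=\dim(Af_1+\dots+Af_\ell)$.
\end{definition}

This is the rank of the matrix $(f_i(ab))$ with rows $(i,a)$ and columns $b$, where $a,b\in G$. In particular $\dim Af=\dim fA$ for $f\in A$.

\begin{lemma}\label{uncert}
If $0\ne f\in A^\ell$, then $\rho(f)\wt(f)\ge|G|$.
\end{lemma}

\begin{proof}
Let $f_i\neq0$. Choose left translates of $f_i$, each of whose supports contains a point not yet covered, until $G$ is covered. They are linearly independent, and at least $|G|/\wt(f)$ of them are needed.
\end{proof}

\begin{lemma}\label{complete}
Let $8\mid n$, let $G\le\Alt_n$ be a $2$-group, and let $Y\supseteq Y^\perp$ be a $G$-invariant binary code. Then there is a $G$-invariant Type II code $C$ with $\dist(C)\ge\frac12\dist(Y)$. If $Y^\perp$ is doubly-even, one may take $C\subseteq Y$.
\end{lemma}

\begin{proof}
Let $X\supseteq Y^\perp$ be a maximal self-orthogonal $G$-invariant code. If $X\ne X^\perp$, then $X^\perp/X$ has dimension at least $2$. Its isotropic vectors then form a nonzero submodule, which has a nonzero fixed vector, contrary to maximality. So $X=X^\perp\subseteq Y$, and we are done if $X$ is doubly-even.

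Otherwise let $X_0$ be its doubly-even subcode. By \cite[Section 7]{GN}, the two codes $C_1,C_2\neq X$ strictly between $X_0$ and $X_0^\perp$ are of Type II, and every even permutation that fixes $X$ fixes both. Suppose that each $C_i$ contains a nonzero word $c_i$ of weight less than $\frac12\dist(Y)$. Then $c_i\notin X_0$, so $c_1+c_2$ is a nonzero word of $X$ of weight less than $\dist(Y)$, a contradiction. If $Y^\perp$ is doubly-even, then $Y^\perp\subseteq X_0$ and hence $C_i\subseteq Y$.
\end{proof}

\section{Counting words of small complexity.}\label{count}

In Sections \ref{count}--\ref{one}, $G$ is a finite $p$-group of rank at most $r$. All constants may depend on $p$ and $r$, but not otherwise on $G$. For $f\in A^\ell$ put $f^\circ:=(f_i-f_1)_{i}$.

\begin{theorem}\label{counting}
Let $\varepsilon>0$. In the following, $D\ge0$ is arbitrary.
\begin{itemize}
\item[(a)] There is $C=C(\ell)$ such that at most $2^{CD}$ words $f\in A^\ell$ have $\rho(f)\le D$.
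\item[(b)] There is $\delta=\delta(\ell,\varepsilon)>0$ such that at most $2^{\varepsilon D}$ words $f\in A^\ell$ have $\rho(f)\le D$ and $\wt(f)\le\delta n$.
\item[(c)] Let $p=2$ and $\ell\ge\ell_0(\varepsilon)$. Then at most $2^{(1+\varepsilon)\ell D}$ words have $\rho(f)\le D$. If $D\ge1$ and $\delta\le\frac12$, then at most $2^{(h(\delta)+\varepsilon)\ell D}$ words satisfy
$$\wt(f)\le\delta n,\qquad \rho(f^\circ)\le D,\qquad \rho(f_1)\le D+1.$$
\end{itemize}
\end{theorem}

The model is the fact that a sequence of linear complexity $D$ is determined by $2D$ consecutive terms \cite{Massey}. Three lemmas lead to a version of this for $G$. A \emph{lower set} is a finite subset of $\N^r$ that is closed under decreasing coordinates.

\begin{lemma}\label{lower}
The number $\lambda(D)$ of lower sets of size at most $D$ is $2^{o(D)}$.
\end{lemma}

\begin{proof}
A lower set is determined by its maximal elements, which lie in $[0,D)^r$. Sort them by the integers $k_i=\lfloor\log_2(\alpha_i+1)\rfloor$. Each nonempty class is an antichain in a box with $\prod 2^{k_i}\le D$ points. Projecting along the longest side shows that it has at most $D^{1-1/r}$ elements. So there are at most $D^{1-1/r}(1+\log_2D)^r$ maximal elements, and each takes $O(\log D)$ bits to describe.
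\end{proof}

By \cite[Theorem 2.13]{DDMS}, $G$ has a powerful normal subgroup $P$ whose index $\kappa$ is bounded in terms of $p$ and $r$. Here powerful means that $[P,P]\le P^p$ for odd $p$ and $[P,P]\le P^4$ for $p=2$. Let $g_1,\dots,g_r$ generate $P$, and let $J$ be the augmentation ideal of $\F_pP$. Put
$$x_i:=g_i-1,\qquad x^\alpha:=x_1^{\alpha_1}\cdots x_r^{\alpha_r},\qquad g^\alpha:=g_1^{\alpha_1}\cdots g_r^{\alpha_r}.$$
Since $P$ is powerful, $x_ix_j-x_jx_i\in J^3$. As $J$ is nilpotent, $J^m$ is therefore spanned by the $x^\alpha$ of degree $|\alpha|\ge m$, and $x^\alpha x^\beta\equiv x^{\alpha+\beta}$ modulo $J^{|\alpha+\beta|+1}$.

Order $\N^r$ by degree and then lexicographically, and let $J_\alpha$ be the span of all $x^\beta$ with $\beta>\alpha$. Then
\begin{equation}\label{mult}
(x^\alpha+J_\alpha)(x^\beta+J_\beta)\subseteq x^{\alpha+\beta}+J_{\alpha+\beta}.
\end{equation}
For a subspace $I\le\F_pP$ put $E(I):=\{\alpha\mid x^\alpha\notin I+J_\alpha\}$. The $x^\alpha$ with $\alpha\in E(I)$ form a basis of $\F_pP/I$. By (\ref{mult}), $E(I)$ is a lower set if $I$ is a left or right ideal, and $E(Ig)=E(I)$ for $g\in P$.

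For a lower set $E$ and an integer $k\ge2$ define the lower sets
$$E^{(k)}:=\{\alpha\mid\lfloor\alpha/k\rfloor\in E\},\qquad E_{(k)}:=\{\alpha\mid\alpha-\lfloor\alpha/k\rfloor\in E\}.$$

\begin{lemma}\label{product}
We have $|E^{(k)}|=k^r|E|$ and $|E_{(k)}|\le(1-1/k)^{-r}|E|$. If $R$ is a right ideal and $L$ a left ideal of $\F_pP$, then $\F_pP/RL$ is spanned by the $g^\alpha$ with $\alpha\in E(R)^{(k)}\cup E(L)_{(k)}$.
\end{lemma}

\begin{proof}
The first formula is clear. Under $j\mapsto j-\lfloor j/k\rfloor$, the preimage of $\{0,\dots,a-1\}$ has at most $a/(1-1/k)$ elements. Applying this to one coordinate at a time gives the second.

If $\alpha$ lies outside the union, then it is the sum of an exponent outside $E(R)$ and an exponent outside $E(L)$, so $\alpha\notin E(RL)$ by (\ref{mult}). Finally, the $x^\alpha$ and the $g^\alpha$ have the same span when $\alpha$ runs through a lower set.
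\end{proof}

For $f\in A^\ell$ let
\begin{align*}
L(f)&:=\{b\in A\mid f_i(gb)=0\text{ for all }i\text{ and all }g\in G\},\\
R(f)&:=\{a\in(\F_pP)^\ell\mid \textstyle\sum_if_i(a_ig)=0\text{ for all }g\in G\}.
\end{align*}
The first is a left ideal of codimension $\rho(f)$, the second a right $\F_pP$-module of codimension at most $\rho(f)$. Write $b=\sum_\tau b_\tau\tau$ with $b_\tau\in\F_pP$, where $\tau$ runs through an ordered transversal of $P$ in $G$. Put
\begin{align*}
L_\tau(f)&:=\{b_\tau\mid b\in L(f),\ b_\sigma=0\text{ for }\sigma>\tau\},\\
R_i(f)&:=\{a_i\mid a\in R(f),\ a_j=0\text{ for }j>i\}.
\end{align*}
These are left and right ideals of $\F_pP$, respectively. The \emph{type} of $f$ is the family of all lower sets $E(L_\tau(f))$ and $E(R_i(f))$. If $\rho(f)\le D$, then the sizes of the sets of either kind add up to at most $D$. For a given type and $k\geq 2$ define subsets of $G$ by
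$$X:=\bigcup_\tau\{g^\alpha\tau\mid\alpha\in E(L_\tau(f))_{(k)}\},\qquad
X_i:=\bigcup_\tau\{g^\alpha\tau\mid\alpha\in E(R_i(f))^{(k)}\}.$$
By Lemma \ref{product},
\begin{equation}\label{sizes}
|X|\le(1-1/k)^{-r}D,\qquad\sum_i|X_i|\le\kappa k^rD .
\end{equation}

\begin{lemma}\label{determined}
A word $f$ is determined by its type and the values of each $f_i$ on $X\cup X_i$.
\end{lemma}

\begin{proof}
Let $f'$ have the same type and the same values, and view $\varphi:=f-f'$ as a linear form on $A^\ell$. If $a\in R(f)$ and $b\in L(f')$, then both $f$ and $f'$ vanish at $(a_1b,\dots,a_\ell b)$.

Split $A^\ell$ into the blocks $\F_pP\tau$ of its components, and order the indices $(i,\tau)$ lexicographically. Suppose that $\varphi$ vanishes on all blocks before $(i,\tau)$. By the preceding remark it then vanishes on the subspace $R_i(f)L_\tau(f')\tau$ of block $(i,\tau)$. By Lemma \ref{product} it vanishes on this whole block. So $\varphi=0$ by induction.
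\end{proof}

\begin{proof}[Proof of Theorem \ref{counting}]
We may assume that $D$ is a positive integer. Choose $c_0$ with $\lambda(m)\le c_0^m$ for all $m$. The number of types of words of complexity at most $D$ is at most $\lambda(D)^{\kappa+\ell}$. By first choosing the sizes of the $E(R_i(f))$, one sees that it is also at most $(c_0^{\kappa+1}(\ell+1))^D$. Now (a) follows from Lemma \ref{determined} and (\ref{sizes}) with $k=2$. The first claim of (c) follows on taking first $k$ and then $\ell$ large.

For the other claims we use subadditivity of entropy, in the spirit of the estimate for balanced codes in \cite{BM}.

(b) Right translation by $g\in P$ fixes $R(f)$ and replaces $L_\tau(f)$ by $L_\tau(f)\tau g\tau^{-1}$. So it preserves the type. Choose $f$ uniformly among the words of a given type and of weight at most $\delta n$. Each coordinate of $f$ is then nonzero with probability at most $\delta n/|P|=\delta\kappa\ell$, so its entropy tends to $0$ with $\delta$. For $k=2$, the word $f$ is determined by at most $(\kappa+\ell)2^rD$ fixed coordinates. Hence for small $\delta$ there are at most $2^{\varepsilon D/2}$ such words of each type. If $D<1/(\delta\ell)$, only the zero word occurs, by Lemma \ref{uncert}. Otherwise, for small $\delta$, there are at most $2^{\varepsilon D/2}$ types by Lemma \ref{lower}.

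(c) Choose $f$ uniformly among the words that satisfy the three conditions. By Lemma \ref{determined} applied to $f^\circ$, the word $f$ is determined by $f_1$, the type of $f^\circ$, the values of the $f_i$ on $X_i$, and their values on $X$. The first three data have entropy at most $(C'+\log_2(\ell+1))D$, where $C'$ depends on $k$ but not on $\ell$.

Left translation by $G$ preserves the three conditions and fixes $L(f^\circ)$. So after conditioning on the sets $E(L_\tau(f^\circ))$, which determine $X$, all coordinates of $f_i$ are nonzero with the same probability $\pi_i$. The mean of the $\pi_i$ is at most $\delta$. The last datum therefore has conditional entropy at most
$$|X|\sum_ih(\pi_i)\le(1-1/k)^{-r}h(\delta)\,\ell D.$$
Again take first $k$ and then $\ell$ large.
\end{proof}

\begin{corollary}\label{union}
Let $c,c'>0$, and let $Y\le A^\ell$ be a random code such that $\Pr(f\in Y)\le2^{c'-c\rho(f)}$ for all $f$. Then $\dist(Y)>\delta n$ with positive probability, where $\delta=\delta(\ell,c,c')>0$.
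\end{corollary}

\begin{proof}
Apply Theorem \ref{counting}(b) with $\varepsilon=c/2$, and Lemma \ref{uncert}. The expected number of nonzero words of weight at most $\delta n$ in $Y$ is at most $\sum_{D\ge1/(\delta\ell)}2^{c'-cD/2}$. This is less than $1$ for small $\delta$.
\end{proof}

\section{Groups with several orbits.}\label{several}

In this section $p=2$. Let $U:=\{u\in A\mid u^*u=1\}$ be the unitary group. If $v\in A^\ell$ has even weight, then $\langle v,v\rangle$ is fixed by $*$, and its coefficients at $1$ and at all involutions vanish. Hence
\begin{equation}\label{trace}
\langle v,v\rangle=t+t^*\quad\text{for some }t\in A .
\end{equation}

\begin{lemma}\label{wall}
Let $c:=1/(4^r\kappa)$ and $f\in A$. Then $|Uf|\ge2^{c\rho(f)-1}$, and the space $\{(w+w^*)f\mid w\in A\}$ has dimension at least $c\rho(f)-1$.
\end{lemma}

\begin{proof}
Let $\alpha\ne0$ and $v:=x^\alpha$. By (\ref{trace}), $v^*v=t+t^*$ with $t\in\F_2P$. Adding $1$ if necessary, we may assume that $t$ is a unit. As in Wall's parametrization of isometries \cite{Wall}, put $u_\alpha:=1+vt^{-1}v^*$. Then
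$$u_\alpha^*u_\alpha=1+v\bigl((t^*)^{-1}+t^{-1}+(t^*)^{-1}(t+t^*)t^{-1}\bigr)v^*=1.$$
Since $x_i^*\equiv x_i\pmod{J^2}$, we have
$$u_\alpha+1\in x^{2\alpha}+J_{2\alpha},\qquad u_\alpha+u_\alpha^*=(u_\alpha+1)^2u_\alpha^*\in x^{4\alpha}+J_{4\alpha}.$$

Let $I$ be the left annihilator of $f$ in $\F_2P$. Then $|E(I)|=\dim\F_2Pf\ge\rho(f)/\kappa$. As $E(I)$ is a lower set, the set $\Omega:=\{\alpha\ne0\mid4\alpha\in E(I)\}$ has at least $c\rho(f)-1$ elements. The $u_\alpha+u_\alpha^*$ with $\alpha\in\Omega$ are independent modulo $I$, which proves the second claim.

For each subset of $\Omega$ multiply the corresponding $u_\alpha$ in decreasing order. If $\alpha$ is the least element in which two subsets differ, then the two products differ by an element of $x^{2\alpha}+J_{2\alpha}$. This element is not in $I$, because $2\alpha\in E(I)$. So $|Uf|\ge2^{|\Omega|}$.
\end{proof}

Now let $v_1,\dots,v_m,v_1',\dots,v_m'\in\F_2^\ell$ satisfy $v_i\cdot v_j=v_i'\cdot v_j'=0$ and $v_i\cdot v_j'=\delta_{ij}$ for all $i,j$. For $f\in A^\ell$ put $\xi:=(\langle v_i',f\rangle)_i\in A^m$, and define
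\begin{align*}
I_0(f)&:=A\xi_1+\dots+A\xi_m\ \subseteq\ I(f):=\{\langle a,f\rangle\mid a\in A^\ell,\ \wt(a)\text{ even}\},\\
K(f)&:=\{(T+T^*)\xi\mid T\in A^{m\times m}\}.
\end{align*}
Here $T^*$ is the conjugate transpose. Note that $\dim I(f)\ge\rho(f)-1$.

\begin{lemma}\label{ensemble}
There is a random $G$-invariant code $Y\supseteq Y^\perp$ in $A^\ell$ such that for all $f$
$$\log_2\Pr(f\in Y)\le-m\dim\bigl(I(f)/I_0(f)\bigr)-\dim K(f).$$
If all $v_i$ and $v_i'$ have weight divisible by $4$, then $Y^\perp$ can be taken doubly-even.
\end{lemma}

\begin{proof}
Let $Z\le\F_2^\ell$ be the orthogonal complement of all $v_i,v_i'$. Choose $z_1,\dots,z_m$ independently and uniformly among the words of even weight in $Z\otimes A$. By (\ref{trace}) there is a matrix $M_0$, depending on the $z_j$, with $M_0+M_0^*=(\langle z_i,z_j\rangle)_{i,j}$. Put $M:=M_0+T+T^*$ with $T$ uniform, and
$$a_j:=v_j+\sum_iv_i'M_{ij}+z_j .$$
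Then $\langle a_i,a_j\rangle=0$, so $Y:=(\sum_ja_jA)^\perp$ contains its dual. Under the last hypothesis, $\wt(a_j)$ modulo $4$ is independent of $T$, and it changes by $2$ if $1$ is added to $(M_0)_{jj}$. So we can choose $M_0$ to make $Y^\perp$ doubly-even.

We have $f\in Y$ if and only if
$$\langle v_j,f\rangle+\sum_iM_{ij}^*\xi_i+\langle z_j,f\rangle=0\qquad(1\le j\le m).$$
The $\langle z_j,f\rangle$ are independent and uniform in a left ideal $I_1$. If these equations can hold at all, then every $\langle v_j,f\rangle$ lies in $I_0(f)+I_1$, and so $I(f)=I_0(f)+I_1$. Hence they hold modulo $I_0(f)$ with probability $2^{-m\dim(I(f)/I_0(f))}$. For fixed $z_1,\dots,z_m$ they hold with probability at most $2^{-\dim K(f)}$.
\end{proof}

\begin{proposition}\label{twothree}
There is $\delta>0$ such that for every $\ell\ge2$ there is a $G$-invariant code $Y\supseteq Y^\perp$ in $A^\ell$ with $\dist(Y)\ge\delta|G|$.
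\end{proposition}

\begin{proof}
By taking direct sums we may assume that $\ell\in\{2,3\}$. For $\ell=2$ let $Y:=\{(a,ua)\mid a\in A\}$ with $u$ uniform in $U$. This code is self-dual. It contains $f$ with probability at most $1/|Uf_1|$, and only if $\rho(f)=\rho(f_1)$. For $\ell=3$ use Lemma \ref{ensemble} with $m=1$, $v_1=(1,1,0)$ and $v_1'=(0,1,1)$. In both cases Lemma \ref{wall} gives $\Pr(f\in Y)\le2^{2-c\rho(f)}$, and Corollary \ref{union} applies.
\end{proof}

\begin{proposition}\label{gv}
Let $0<\delta<\delta_{\rm GV}$ and $\ell\ge\ell_1(\delta)$. Then there is a $G$-invariant code $Y\supseteq Y^\perp$ in $A^\ell$ such that $Y^\perp$ is doubly-even and $\dist(Y)>\delta n$.
\end{proposition}

\begin{proof}
The even weight code of length $\ell$, with the quadratic form $\frac12\wt\bmod2$, has a nondegenerate subspace of dimension at least $\ell-2$. So Lemma \ref{ensemble} applies with doubly-even $v_i,v_i'$ and $m\ge\ell/2-2$. Fix $\varepsilon>0$ with $h(\delta)+2\varepsilon<\frac12$, and an integer $k>1/\varepsilon$ with $k\ge\ell_0(\varepsilon)$. For $m>k$ we claim that
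\begin{equation}\label{K}
\dim K(f)\ge(m-k)(1-2\varepsilon)\dim I_0(f).
\end{equation}

Let $D_0:=\dim I_0(f)\ge1$ and choose $B\in A^{k\times m}$ uniformly. Then $B\xi$ is uniform in $I_0(f)^k$. By Theorem \ref{counting}(c), the probability that $\rho(B\xi)\le(1-2\varepsilon)D_0$ is at most $2^{-\varepsilon kD_0}<\frac12$. With probability at least $\frac12$, the reduction of $B$ modulo the radical of $A$ has rank $k$. So there is $Q\in\GL_m(A)$ such that the first $k$ entries of $Q\xi$ generate a left ideal of dimension greater than $(1-2\varepsilon)D_0$.

Now $K(f)=\{Q^*(T+T^*)Q\xi\mid T\in A^{m\times m}\}$. Let $T$ run through the matrices supported in the last $m-k$ rows and the first $k$ columns. Then the last $m-k$ entries of $(T+T^*)Q\xi$ run independently through that left ideal. This proves (\ref{K}).

Let $f\ne0$ have weight at most $\delta n$, and put $D:=\dim I(f)$. Then $D\ge1$, because $f$ is not the all ones word. Moreover $\rho(f^\circ)\le D$ and $\rho(f_1)\le D+1$. By Theorem \ref{counting}(c), Lemma \ref{ensemble} and (\ref{K}), the expected number of such words in $Y$ is at most
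$$\sum_{D\ge1}2^{D\left((h(\delta)+\varepsilon)\ell-(m-k)(1-2\varepsilon)\right)},$$
which is less than $1$ for large $\ell$.
\end{proof}

\section{Group ring codes.}\label{one}

For a single orbit the randomness has to come from elements of small order.

\begin{definition}
An element of $G$ is \emph{$b$-ample} if $b$ of its conjugates generate a subgroup of index at most $b$.
\end{definition}

If $z$ is $b$-ample and $M$ is a left ideal of $A$, then
\begin{equation}\label{ample}
\dim(z-1)M\ge\tfrac1b\dim M-1 .
\end{equation}
Indeed, the left side is the same for all conjugates of $z$, and the common fixed space of the $b$ given conjugates has dimension at most $b$.

\begin{proposition}\label{plain}
If $G$ has a $b$-ample element $s$ with $s^p=1$, then $A$ has a right ideal of dimension at least $|G|/p$ and distance at least $\delta(b)|G|$, where $\delta(b)>0$.
\end{proposition}

\begin{proof}
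Let $Y:=\{f\mid(s-1)vf=0\}$ with $v$ uniform in $A$. Then $\dim Y\ge|G|/p$ and $\Pr(f\in Y)=p^{-\dim(s-1)Af}$. Apply (\ref{ample}) and Corollary \ref{union}.
\end{proof}

Now let $p=2$. To obtain $Y\supseteq Y^\perp$ we shall take $v$ in $U$. Let $S:=\{w\in A\mid w^*=w\}$. For $t\in G$ with $t^2=1$ put $e_t:=1+t$. Since $e_t^2=0$, the set $1+e_tSe_t$ is a subgroup of $U$. The next lemma shows that these subgroups move a word far enough.

\begin{lemma}\label{words}
Let $t,t'\in G$ satisfy $t^2=t'^2=1$, and assume that $(t't)^4$ is $b$-ample. Put $y:=e_te_{t'}e_t$. There are $c,c'>0$, depending only on $b$, such that $\dim ySf\ge c\rho(f)-c'$ for all $f\in A$.
\end{lemma}

\begin{proof}
With $g:=t't$ we have $y=y^*=(1+t)(g+g^{-1})$, and hence
\begin{equation}\label{g4}
1+g^4=g^2yg^{-1}+g^3y .
\end{equation}
By (\ref{ample}) this gives $\dim yAf\ge\rho(f)/(2b)-1$.

Every element of $G$ is a product of the $b$ given conjugates of $g^4$, followed by one of at most $b$ coset representatives. Expand these products by (\ref{g4}). It follows that $yA$ is spanned by the elements
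$$[w]:=yw_1\,yw_2\cdots yw_k ,$$
where $w=(w_1,\dots,w_k)$ is a string over an alphabet $\Sigma=\Sigma^{-1}\subseteq G$ with $|\Sigma|\le q:=18b^2$. Put $w^*:=(w_k^{-1},\dots,w_1^{-1})$ and
$$W:=\sum_{|v|\le q}[v]\,yS,$$
where $|v|$ is the length of the string $v$ and $[\emptyset]=1$. Let $w$ be nonempty and $a:=w_1yw_2\cdots yw_k$. For $|v|\le q$ we have
\begin{equation}\label{moves}
[v,w]+[v,w^*]=[v]y(a+a^*)\in W,\qquad[v,w,w^*]=[v]y(aya^*)\in W .
\end{equation}

So the class of a string modulo $W$ is unchanged by the operation $\pi_i$ $(i=0,1,2)$ that keeps the first $i$ letters and applies $*$ to the rest. Consider strings of length $k>q$. Performing $\pi_1$ and then $\pi_0$ moves the first letter to the end and inverts it. The $k$-th power of this operation inverts all letters. Performing $\pi_2$ and then $\pi_1$ acts in the same way on the last $k-1$ letters. Hence the first letter can be inverted alone. Apart from inversions, the two operations are a $k$-cycle and a $(k-1)$-cycle that generate $\Sym_k$. So the letters may be permuted and inverted at will.

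By pairing off equal letters, we bring the string to the form $(v,w,w^*)$, where $v$ has no repeated letter. By (\ref{moves}) its class is zero. Therefore
$$yA\subseteq\sum_{|v|\le q}[v](yS+\F_2),$$
and so $\dim yAf\le(q+1)^q(\dim ySf+1)$.
\end{proof}

\begin{lemma}\label{fibre}
Keep the notation of Lemma \ref{words}, and let $a\in A$ satisfy $y\in Aae_t$. Let $x$ be uniform in an orbit $Uf$. Then for every subset $Z\subseteq A$ and every $D$,
$$\Pr\bigl(ax\in Z\text{ and }\rho(e_tx)\ge D\bigr)\le|Z|\,2^{c'-cD}.$$
\end{lemma}

\begin{proof}
The set $Uf$ splits into the orbits $x+e_tSe_tx$ of $1+e_tSe_t$. On each of them $e_tx$ is constant, and $ax$ is uniform in an affine space of dimension $\dim ae_tSe_tx\ge\dim ySe_tx$. Now apply Lemma \ref{words} to $e_tx$.
\end{proof}

An infinite pro-$p$ group is \emph{just infinite} if every nontrivial closed normal subgroup is open. A pro-$p$ group $\Gamma$ has finite rank if and only if it is $p$-adic analytic. It then has a uniform open normal subgroup $H$. The group $H$ is torsion-free, and $\log H$ is a lattice in the Lie algebra $\mathfrak g$ of $\Gamma$ (see \cite{DDMS}). If $\Gamma$ is also just infinite, then $\mathfrak g$ has no proper nonzero $\Gamma$-invariant ideal, so it is abelian or semisimple (see \cite{KLP}).

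\begin{lemma}\label{lie}
Let $\Gamma$ be a just infinite pro-$2$ group of finite rank that contains an involution. Then there are involutions $s,w_1,\dots,w_k$ and elements $\gamma_1,\dots,\gamma_k$ in $\Gamma$ such that
\begin{itemize}
\item[(a)] the $w_i$ topologically generate an open subgroup,
\item[(b)] $s$ inverts each $\gamma_i$,
\item[(c)] each $\gamma_i$ and each $\gamma_i^{-1}w_i\gamma_iw_i$ has infinite order.
\end{itemize}
\end{lemma}

\begin{proof}
First let $\mathfrak g$ be abelian, and let $T$ be the centralizer of $H$. Its centre has finite index, so its derived group is finite by Schur's theorem. Since $\Gamma$ has no nontrivial finite normal subgroup, $T$ is abelian and torsion-free. The nontrivial $2$-group $\Gamma/T$ acts faithfully on $T$. Let $s$ represent a central involution of $\Gamma/T$. The elements of $T$ inverted by $s$ form a nontrivial closed normal subgroup of $\Gamma$. This subgroup is open, so $s$ inverts all of $T$. As $s$ fixes $s^2\in T$, we have $s^2=1$. Take for the $w_i$ the element $s$ and its products with a basis of $T$, and take any $\gamma_i\in T\setminus\{1\}$.

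Now let $\mathfrak g$ be semisimple. Then $\Ad$ is faithful, because its kernel is not open. Choose an involution $s$ whose $(-1)$-eigenspace $\mathfrak p\le\mathfrak g$ has the largest possible dimension. The space $\mathfrak a:=\mathfrak p+[\mathfrak p,\mathfrak p]$ is an ideal, and $s$ acts trivially on the complementary ideal. An involution $w$ that acts trivially on $\mathfrak p$ would act trivially on $\mathfrak a$ and hence commute with $s$. Then $sw$ would contradict the choice of $s$.

So for every involution $w$ there is $X\in\mathfrak p\cap\log H$ with $\Ad(w)X\ne X$. The element $\gamma:=\exp X$ is inverted by $s$, and both $\gamma$ and $\gamma^{-1}w\gamma w$ are nontrivial elements of $H$. Finally, the conjugates of $s$ generate an open subgroup. Its Frattini subgroup is open, so finitely many conjugates $w_1,\dots,w_k$ suffice.
\end{proof}

\begin{proposition}\label{selfdual}
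Let $\Gamma$ be as in Lemma \ref{lie}. There is $\delta>0$ such that for every finite quotient $G$ of $\Gamma$ there is a right ideal $Y\supseteq Y^\perp$ of $\F_2G$ with $\dist(Y)\ge\delta|G|$.
\end{proposition}

\begin{proof}
We use the same letters for the elements from Lemma \ref{lie} and for their images in $G$. For any nontrivial element of $\Gamma$, finitely many conjugates generate an open subgroup. So there is $b$, independent of $G$, such that all $\gamma_i^4$ and $(\gamma_i^{-1}w_i\gamma_iw_i)^4$ are $b$-ample and $\langle w_1,\dots,w_k\rangle$ has index at most $b$ in $G$.

Let $u$ be uniform in $U$ and put $Y:=\{f\mid e_suf=0\}$. Then $Y^\perp=u^{-1}e_sA\subseteq Y$. Fix $f\in A$, and put $D:=\rho(f)$ and $x:=uf$. Let $0<\eta<1$.

The element $t_i:=s\gamma_i$ has square $1$. Lemma \ref{fibre} with $t=t_i$, $t'=s$ and $a=e_s$ gives
\begin{equation}\label{step1}
\Pr\bigl(e_sx=0\text{ and }\rho(e_{t_i}x)\ge\eta D\bigr)\le2^{c'-c\eta D}.
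\end{equation}
Next take $t=w_i$, $t'=\gamma_i^{-1}w_i\gamma_i$ and $a=1+\gamma_i$. Since $e_t^2=0$, we have $e_te_{t'}e_t=e_ta^*e_tae_t\in Aae_t$. Let $Z$ be the set of words of complexity at most $\eta D$. Lemma \ref{fibre} and Theorem \ref{counting}(a) give
\begin{equation}\label{step2}
\Pr\bigl((1+\gamma_i)x\in Z\text{ and }\rho(e_{w_i}x)\ge(D-b)/k\bigr)\le2^{C\eta D+c'-c(D-b)/k}.
\end{equation}

The left ideal $\sum_iAe_{w_i}$ has codimension at most $b$, and $Ax=Af$. So some $i$ satisfies $\rho(e_{w_i}x)\ge(D-b)/k$. If $e_sx=0$, then $(1+\gamma_i)x=se_{t_i}x$, and so one of the events in (\ref{step1}) and (\ref{step2}) occurs for this $i$. Choose $\eta<c/(2kC)$ and sum over $i$. This bounds $\Pr(f\in Y)$ as required in Corollary \ref{union}.
\end{proof}

\section{Groups without torsion.}\label{free}

Let $H$ be a uniform pro-$p$ group of dimension $r$ and put $H_m:=H^{p^m}$. Then $H/H_m$ is a powerful group with $r$ generators, order $p^{mr}$ and exponent $p^m$. The following lemma is an explicit form of an estimate of Harris \cite{Harris}; see also \cite{BLLS}.

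\begin{lemma}\label{harris}
Let $j\le m$, and let $a\in\F_p[H/H_m]$ have nonzero image in $\F_p[H/H_j]$. Then the left ideal generated by $a$ has codimension at most $rp^{j-m}|H/H_m|$.
\end{lemma}

\begin{proof}
Use the notation of Section \ref{count} for $P=H/H_m$, and put $q:=p^m$. Since $x_i^q=0$, the $x^\alpha$ with all $\alpha_i<q$ form a basis of $\F_pP$. The ideal $J^{rp^j}$ maps to zero in $\F_p[H/H_j]$. So a scalar multiple of $a$ lies in $x^\alpha+J_\alpha$ for some $\alpha$ with $|\alpha|<rp^j$. By (\ref{mult}), $E(\F_pPa)$ is contained in $[0,q)^r\setminus(\alpha+\N^r)$, which has at most $|\alpha|q^{r-1}$ elements.
\end{proof}

Let $C$ be a right ideal of $\F_pG$ and $N$ a normal subgroup of $G$. Then $C$ is the right annihilator of its left annihilator. This gives the following criterion.
\begin{equation}\label{norm}
\parbox{0.8\textwidth}{If the left annihilator of $C$ maps to zero in $\F_p[G/N]$, then $C$ contains the word $\sum_{g\in N}g$ of weight $|N|$.}
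\end{equation}

\begin{proposition}\label{bounded}
Every right ideal $C$ of $\F_p[H/H_m]$ of rate at least $R>0$ satisfies $\dist(C)\le(pr/R)^r$.
\end{proposition}

\begin{proof}
Let $e$ be minimal with $p^e>r/R$. We show that $\dist(C)\le p^{er}$, which is trivial if $m\le e$. Otherwise put $j:=m-e$. If $aC=0$, then $\dim C$ is at most the codimension of the left ideal generated by $a$. So $a$ maps to zero in $\F_p[H/H_j]$ by Lemma \ref{harris}, and (\ref{norm}) applies.
\end{proof}

\begin{proposition}\label{bad}
Let $\Gamma\neq1$ be a torsion-free pro-$p$ group of finite rank, and let $N_1\ge N_2\ge\cdots$ be open normal subgroups with trivial intersection. If $C_i\le\F_p[\Gamma/N_i]$ are right ideals of rate at least $R>0$, then $\dist(C_i)/|\Gamma/N_i|\to0$.
\end{proposition}

\begin{proof}
Fix an open normal subgroup $N$. By (\ref{norm}) it suffices to show that the left annihilator of $C_i$ maps to zero in $\F_p[\Gamma/N]$ for all large $i$. Suppose that this fails. Then for infinitely many $i$ there is an element $a_i$ of the Iwasawa algebra $\Lambda:=\F_p[[\Gamma]]$ with $a_iC_i=0$ and with nonzero image in $\F_p[\Gamma/N]$. As $\Lambda$ is compact, we may assume that $a_i\to a\ne0$.

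By a theorem of Ardakov and Brown \cite[Theorem C]{AB}, the Iwasawa algebra over $\F_p$ of a torsion-free compact $p$-adic analytic group is a domain. Let $H$ be a uniform open normal subgroup of $\Gamma$, of dimension $r$. Then $\Lambda$ is a free left module of finite rank over the Noetherian domain $\F_p[[H]]$, and right multiplication by $a$ is an injective endomorphism. Its cokernel is therefore a torsion module. So $\Lambda a$ contains a nonzero element of $\F_p[[H]]$. This element has nonzero image in some $\F_p[H/H_j]$. Choose $m\ge j$ with $rp^{j-m}<R$. By Lemma \ref{harris}, the left ideal of $\F_p[\Gamma/H_m]$ generated by $a$ has codimension $c<R\,|\Gamma/H_m|$.

For large $i$ we have $N_i\le H_m$, and $a_i$ and $a$ have the same image in $\F_p[\Gamma/H_m]$. Put $M:=\F_p[\Gamma/N_i]/\F_p[\Gamma/N_i]a_i$. Its coinvariants under $H_m/N_i$ have dimension $c$. By Nakayama's lemma, $M$ is generated by $c$ elements over $\F_p[H_m/N_i]$. Hence
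$$\dim C_i\le\dim M\le c\,|H_m/N_i|<R\,|\Gamma/N_i|,$$
a contradiction.
\end{proof}

\section{The main results.}

\begin{theorem}\label{main1}
For every $r$ there is $\delta(r)>0$ with the following property. Let $G\le\Sym_n$ be a semiregular $2$-group of rank at most $r$ with $\ell\ge2$ orbits. Then the following are equivalent.
\begin{itemize}
\item[(a)] $8\mid n$ and $G\le\Alt_n$.
\item[(b)] $G$ fixes a Type II code of minimum distance at least $\delta(r)n$.
\end{itemize}
Moreover, for every $0<\delta<\delta_{\rm GV}$ there is $\ell_1(r,\delta)$ such that $\delta(r)$ may be replaced by $\delta$ whenever $\ell\ge\ell_1(r,\delta)$.
\end{theorem}

\begin{proof}
Condition (a) is necessary by \cite[Theorem 5.2]{GN}. Assume that it holds. The last assertion follows from Proposition \ref{gv} and the second part of Lemma \ref{complete}. It gives a code of distance at least $n/10$ if $\ell\ge\ell_1(r,\frac1{10})$. For the remaining values of $\ell$, the ratio $n/|G|$ is bounded in terms of $r$, and (b) follows from Proposition \ref{twothree} and the first part of Lemma \ref{complete}.
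\end{proof}

\begin{theorem}\label{main2}
Let $\Gamma$ be a just infinite pro-$p$ group of finite rank. Then the following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma$ has an element of order $p$.
\item[(b)] There is $\delta>0$ such that for every finite quotient $G$ of $\Gamma$, the ring $\F_pG$ has a right ideal of dimension at least $|G|/p$ and distance at least $\delta|G|$.
\item[(c)] For some descending chain of open normal subgroups $N_i$ with trivial intersection, there is a good sequence of right ideals $C_i\le\F_p[\Gamma/N_i]$.
\end{itemize}
For $p=2$ they are also equivalent to:
\begin{itemize}
\item[(d)] There is $\delta>0$ such that for every noncyclic finite quotient $G$ of $\Gamma$ of order at least $8$, the ring $\F_2G$ has a Type II right ideal of distance at least $\delta|G|$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a), and let $s$ have order $p$. Finitely many conjugates of $s$ generate an open subgroup. So there is $b$ such that the image of $s$ is $b$-ample in every finite quotient, and Proposition \ref{plain} gives (b). The regular representation of a noncyclic $2$-group consists of even permutations \cite[Lemma 6.1]{GN}. Hence for $p=2$, Proposition \ref{selfdual} and Lemma \ref{complete} give (d).

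Clearly (b) implies (c), and (c) implies (a) by Proposition \ref{bad}. Condition (d) is understood to include the existence of such quotients, which excludes only $\Gamma\cong\Z_2$. It then applies to $\Gamma/N_i$ for all large $i$ and implies (c).
\end{proof}

\begin{remark}
Outside the just infinite case, good ideals need not give good self-dual ideals. Let $G=\langle g,w\rangle$ be generalized quaternion, where $g$ has order $q\ge4$ and $w^2=g^{q/2}$. These groups have good ideals, lifted from their dihedral quotients, to which Theorem \ref{main2} applies.

Now let $a=\alpha+\beta w$, with $\alpha,\beta\in\F_2\langle g\rangle$, lie in a self-dual right ideal. Then
$$0=a^*a=\alpha^*\alpha+\beta^*\beta+\alpha^*\beta(1+g)^{q/2}w .$$
Comparing $(1+g)$-adic valuations shows that $\alpha$ and $\beta$ are both divisible by $1+g^{q/4}$. So $a$ is orthogonal to the sum over $\langle g^{q/4}\rangle$. Hence every self-dual ideal of $\F_2G$ contains a word of weight $4$.
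\end{remark}

\section{An application to congruence subgroups.}

Let $k\ge3$ be odd, and let $\Gamma_j$ be the kernel of $\SL_k(\Z_2)\to\SL_k(\Z/2^j\Z)$. The pro-$2$ group $\Gamma_1$ has a simple Lie algebra. A finite normal subgroup is centralized by an open subgroup, so it consists of scalars and is trivial. Hence $\Gamma_1$ is just infinite. It contains the involution $\mathrm{diag}(-1,-1,1,\dots,1)$. Its subgroup $\Gamma_2$ has index $2^{k^2-1}$ and is uniform of dimension $k^2-1$, with $\Gamma_2^{2^m}=\Gamma_{m+2}$. So Theorem \ref{main2} and Proposition \ref{bounded} give the following.

\begin{corollary}
There is $\delta_k>0$ such that the following holds for all $m\ge3$. The group ring $\F_2[\Gamma_1/\Gamma_m]$ contains a Type II group code of minimum distance at least $\delta_k|\Gamma_1/\Gamma_m|$. Every self-dual group code in $\F_2[\Gamma_2/\Gamma_m]$ has minimum distance at most $(4k^2-4)^{k^2-1}$.
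\end{corollary}

By Theorem \ref{main1}, the groups $\Gamma_2/\Gamma_m$ do act on good Type II codes as soon as a second regular orbit is allowed.

\end{document}
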